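\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NEb}{\overline{\mathrm{NE}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
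\DeclareMathOperator{\SL}{SL}

\title[Successive blowups beyond normal crossings]{Cones of curves and contractions of successive blowups beyond normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C20, 14L24, 14N20}
\keywords{cone of curves, extremal contraction, blowup, subspace arrangement}

\begin{document}

\begin{abstract}
Blow up a smooth variety along a smooth subvariety $Z_0$, and then along smooth subvarieties $Z_1,\dotsc,Z_n\supseteq Z_0$ that form flags with mutually transverse strict transforms.
The centers need not have simple normal crossings.
We prove, in every dimension and characteristic, that if $n\le5$, or if there are at most four flags of any lengths, then the relative cone of curves is generated by lines and conics and all its faces can be contracted.
This applies in particular to the blowup of a projective space along any five disjoint linear subspaces.
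The number five is optimal.
For six subspaces there are extremal curves of arbitrarily large degree and faces without a contraction, and for seven the cone need not be polyhedral.
The main tool is a numerical criterion for semiampleness that holds for any number of centers in any position.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The first two questions that Mori theory asks about a projective morphism are what its cone of curves is and which faces of that cone can be contracted.
In characteristic zero, the cone and contraction theorems answer them where the canonical class is negative \cite{KM}.
A complete answer usually requires a group action with large orbits.
Masamura \cite{Mas} recently gave such an answer, in all characteristics, for successive blowups along $n$ centers with simple normal crossings, which are locally toric.
He showed that the extremal rays belong to a finite list depending only on $n$, and that every face has a contraction.
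He also noted that his list is no longer sufficient for five lines through a point of a threefold, where a conic appears \cite[Example~4.14]{Mas}.

In this paper, we ask whether these two conclusions survive when the centers do not have normal crossings.
Let $X$ be a smooth variety over an algebraically closed field $k$.
Let $Z_0,Z_1,\dotsc,Z_n\subseteq X$ be distinct smooth subvarieties of codimension at least two, with $Z_0\subseteq Z_i$ for all $i$.
A \emph{flag} is a set of centers totally ordered by inclusion.
We assume that $Z_1,\dotsc,Z_n$ are divided into $r$ flags, and that members of different flags become transverse, for instance disjoint, once $Z_0$ is blown up (Setting~\ref{set:main}).
Let $\pi\colon\tilde X\to X$ be the successive blowup along all the centers, smaller ones first.

The model case is that of linear subspaces $Z_i$ of a vector space $X$, with $Z_0=\{0\}$.
Then $\NEb(\tilde X/X)$ is the cone of curves of the blowup of a projective space along linear subspaces.
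In the plane, this cone is polyhedral for at most eight points and is not polyhedral for nine very general points.
In higher dimension, cones of cycles have been computed for general points \cite{CLO} and for small numbers of general lines in $\PP^4$ and $\PP^5$ \cite{PP}.
The Cox rings of such blowups occur in Hilbert's fourteenth problem and in the study of toric vector bundles \cite{Mukai,CT,GHPS,DG}.

If the dimension is unbounded, then five subspaces are already complicated.
Their classification contains that of pairs of matrices up to simultaneous conjugation, and the Cox ring of the blowup need not be finitely generated (Remark~\ref{rem:cox}).
We show that the cone of curves is nevertheless as simple as for five points in the plane.

To state this, note that the fiber of $\Bl_{Z_0}X$ over $p\in Z_0$ is a projective space $\PP(V_p)$, in which each $Z_i$ determines a linear subspace.
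Lines and conics in $\PP(V_p)$ lift to $\tilde X$, and so do lines in the exceptional fibers of the later blowups.
We call the resulting curves \emph{lines}, \emph{conics} and \emph{exceptional lines}; see Section~\ref{ss:curves}.

\begin{thm}[Theorem~\ref{thm:cone}]\label{intro:cone}
Assume that $r\le4$ or $n\le5$.
Then $\NEb(\tilde X/X)$ is a rational polyhedral cone generated by the classes of exceptional lines, lines and conics.
Conics are needed only if $n=r=5$.
For $n\le5$, there are at most $16$ extremal rays.
\end{thm}

The bound $16$ is attained by the del Pezzo surface of degree four.
In the case $r\le4$, the number of centers is arbitrary.

\begin{thm}[Theorem~\ref{thm:contract}]\label{intro:contract}
Assume that $r\le4$ or $n\le5$.
Then every $\pi$-nef Cartier divisor on $\tilde X$ is $\pi$-semiample, and every face of $\NEb(\tilde X/X)$ has a contraction over $X$.
\end{thm}

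In the model case, these theorems say that positivity can be tested on planes.

\begin{cor}[Corollary~\ref{cor:proj}]\label{intro:proj}
Let $\Lambda_1,\dotsc,\Lambda_5\subseteq\PP^N$ be pairwise disjoint linear subspaces of codimension at least two.
Let $Y$ be the blowup along them, with hyperplane class $H$ and exceptional divisors $E_i$.
Then $dH-\sum a_iE_i$ is nef if and only if it is semiample, if and only if
\begin{itemize}
\item $a_i\ge0$ for all $i$,
\item $d\ge\sum_{i\in S}a_i$ whenever one line meets all $\Lambda_i$ with $i\in S$, and
\item $2d\ge a_1+\dotsb+a_5$ if one plane meets all five subspaces.
\end{itemize}
\end{cor}

Both theorems fail for six centers.
So in unbounded dimension the threshold is five, and not eight as the plane would suggest.

\begin{thm}[Theorems~\ref{thm:degree}, \ref{thm:nocontraction} and \ref{thm:seven}]\label{intro:sharp}
Let $Y$ denote the blowup of a projective space along pairwise disjoint linear subspaces.
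\begin{enumerate}
\item For every $m\ge1$, there are six $(m-1)$-planes in $\PP^{3m-1}$ for which an extremal ray of $\NEb(Y)$ is spanned by a curve of degree $3m-1$ and contains no curve of smaller degree.
\item If $k$ is not algebraic over a finite field, there are six planes in $\PP^8$ for which $2H-\sum E_i$ is nef but not semiample. The face that it supports has no contraction.
\item If $k=\CC$, there are six lines and a point in $\PP^5$ for which $\NEb(Y)$ is not polyhedral.
\end{enumerate}
\end{thm}

The positive results come from a criterion that needs neither transversality nor a bound on $n$.
For a subspace $L\subseteq V_p$ of dimension $\ell+1\ge2$, let $m_i(L)$ be the minimum of $\ell$ and the dimension of the intersection of $L$ with the normal space of $Z_0$ in $Z_i$.
Let $-H$ be the pullback of the first exceptional divisor, and let $G_i$ be the inverse image of the strict transform of $Z_i$ in $\Bl_{Z_0}X$.

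\begin{thm}[Theorem~\ref{thm:criterion}]\label{intro:criterion}
Let $Z_1,\dotsc,Z_n\supseteq Z_0$ be arbitrary smooth centers, and let $\pi\colon\tilde X\to X$ be a model on which the $G_i$ are Cartier divisors, as in Setting~\ref{set:general}.
Let $d$ and $a_1,\dotsc,a_n$ be nonnegative integers such that
\[
\sum_i a_i\,m_i(L)\le d\,(\dim L-1)
\]
for all $p\in Z_0$ and all $L\subseteq V_p$ with $\dim L\ge2$.
Then $dH-\sum a_iG_i$ is $\pi$-semiample.
\end{thm}

For points in a projective space, inequalities of this shape appear in Segre's regularity bound, proved by Nagel and Trok using matroid partitions \cite{NT}.
For subspaces, they are of the same kind as the finiteness conditions for Brascamp--Lieb inequalities \cite{BCCT}, whose relation to invariant theory is developed in \cite{GGOW}.

Our results complement those of \cite{Mas} and do not contain them.
We do not treat excess intersections of the strict transforms or the existence of flips, and we obtain semiampleness where \cite{Mas} has base-point-freeness.
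We also do not know whether the cone is always polyhedral for six disjoint subspaces.

The proofs go as follows.
Projecting from a point of $\PP(V_p)$ turns the centers into a configuration of subspaces of a smaller space, and on $\tilde X$ this configuration is defined everywhere.
The inequalities of Theorem~\ref{intro:criterion} make it semistable after some auxiliary points are added.
An invariant that does not vanish on it is then a section that does not vanish at the given point.
Dually, the cone of curves lies in the cone generated by the exceptional lines and the vectors $(\dim L-1;m_1(L),\dotsc,m_n(L))$.
For four flags or five subspaces, Schubert calculus expresses these vectors as sums of classes of actual curves.
For six subspaces this fails when each has about one third of the ambient dimension, and our examples are found there.

\subsubsection*{Organization of the paper}
Section~\ref{sec:setup} sets up the blowups and constructs the lines and conics.
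Section~\ref{sec:criterion} proves Theorem~\ref{intro:criterion}.
Section~\ref{sec:cone} deduces Theorems~\ref{intro:cone} and \ref{intro:contract}.
Section~\ref{sec:sharp} contains the examples of Theorem~\ref{intro:sharp}.

\section{Setup and preliminaries}\label{sec:setup}

This section describes the blowups that we consider and the curves that will generate their cones.

\subsection{Notation and conventions}

The field $k$ is algebraically closed, of any characteristic.
Varieties are irreducible, and subvarieties and points are closed.
We write $\PP(V)$ for the space of one-dimensional subspaces of $V$.
For a projective morphism $\pi\colon\tilde X\to X$, the notation $N^1(\tilde X/X)$ and $\NEb(\tilde X/X)$ is that of \cite{KM}.
A Cartier divisor $D$ is \emph{$\pi$-semiample} if $\pi^*\pi_*\cO(eD)\to\cO(eD)$ is surjective for some $e\ge1$.
A \emph{contraction} of a face $F$ of $\NEb(\tilde X/X)$ is an $X$-morphism $g$ from $\tilde X$ onto a variety projective over $X$, with $g_*\cO=\cO$, whose contracted curves are the $\pi$-contracted curves with class in $F$.

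\subsection{Successive blowups}

We use two settings, the second of which is a special case of the first.

\begin{setting}\label{set:general}
Let $X$ be a smooth variety, and let $Z_0,\dotsc,Z_n$, with $n\ge1$, be distinct smooth subvarieties of codimension at least two such that $Z_0\subseteq Z_i$ for all $i$.
Let $X'=\Bl_{Z_0}X$, and let $Z_i'\subseteq X'$ be the strict transform of $Z_i$ for $i\ge1$.
Let $\tilde X\to X'$ be a projective birational morphism of varieties that is an isomorphism over $X'\setminus\bigcup Z_i'$ and satisfies
\[
\cI_{Z_i'}\cO_{\tilde X}=\cO_{\tilde X}(-G_i)
\]
for Cartier divisors $G_1,\dotsc,G_n$.
The blowup of $\prod\cI_{Z_i'}$ is an example.
Write $\pi\colon\tilde X\to X$ for the composite, $E_0$ for the pullback of the exceptional divisor of $X'$, and $H=-E_0$.
\end{setting}

Since $Z_0\subseteq Z_i$ are smooth, a computation in coordinates gives
\begin{equation}\label{eq:total}
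\cI_{Z_i}\cO_{X'}=(\cI_{Z_0}\cO_{X'})\cdot\cI_{Z_i'}.
\end{equation}
For $p\in Z_0$, put
\[
V_p=T_pX/T_pZ_0,\qquad W_{i,p}=T_pZ_i/T_pZ_0\subseteq V_p .
\]
We drop $p$ from the notation when it is fixed.
Each $W_i$ is nonzero and has codimension at least two.
The fiber of $X'$ over $p$ is $\PP(V)$, and $Z_i'$ meets it in $\PP(W_i)$.

\begin{setting}\label{set:main}
Let $X$, $Z_i$, $X'$ and $Z_i'$ be as in Setting~\ref{set:general}.
Assume that $Z_1,\dotsc,Z_n$ are divided into $r$ flags that are \emph{transverse on $X'$} in the following sense.
If $Z_{i_1},\dotsc,Z_{i_s}$ belong to $s$ different flags, then the conormal spaces of $Z'_{i_1},\dotsc,Z'_{i_s}$ are linearly independent at every common point.
Number the centers so that $Z_h\subseteq Z_i$ implies $h\le i$.
Let $\tilde X$ be obtained from $X'$ by blowing up the strict transforms of $Z_1',\dotsc,Z_n'$ in this order, and let $E_i$ be the pullback of the $i$-th exceptional divisor.
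\end{setting}

\begin{lem}\label{lem:model}
Setting~\ref{set:main} is a case of Setting~\ref{set:general}, with
\[
G_i=\sum_{h\ge1,\ Z_h\subseteq Z_i}E_h .
\]
The variety $\tilde X$ is smooth, and $\Pic\tilde X$ is generated by $\pi^*\Pic X$ and $H,G_1,\dotsc,G_n$.
\end{lem}

\begin{proof}
Let $x\in X'$.
The $Z_i'$ that contain $x$ and come from one flag are smooth and nested, so they are cut out by nested sets of regular parameters at $x$.
By transversality, the parameters used for all the flags together form part of a regular system.
Hence, \'etale locally at $x$, the morphism $\tilde X\to X'$ is the product of an affine space and of successive blowups of affine spaces along single flags of coordinate subspaces (compare \cite[Lemma~2.4]{MasGr}).

Within one flag, blowing up the smallest member leaves the others smooth and nested, and transforms their ideals as in \eqref{eq:total}.
By induction, all the centers are smooth when they are blown up, and $G_i$ is as stated.
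The last assertion follows because the $G_i$ are related to the $E_i$ by a unitriangular matrix.
\end{proof}

\begin{exa}\label{exa:linear}
In Setting~\ref{set:main}, let $X=V$ be a vector space, $Z_0=\{0\}$, and $Z_i=W_i$ linear subspaces.
Let $Y$ be the successive blowup of $\PP(V)$ along the $\PP(W_i)$.
Then $X'$ is a line bundle over $\PP(V)$ and $\tilde X$ is its pullback to $Y$, with zero section $\pi^{-1}(0)=Y$.
The projection and the zero section identify $\NEb(\tilde X/X)$ with $\NEb(Y)$.
They also identify $\pi$-semiample divisor classes with semiample classes on $Y$, and $H$ with the hyperplane class.
\end{exa}

\subsection{Tautological bundles}\label{ss:taut}

In Setting~\ref{set:general}, fix $p\in Z_0$, and let $c_i$ be the codimension of $Z_i$.
On an affine neighborhood $U$ of $p$, choose column vectors $s_i\in\cO(U)^{c_i}$ whose entries generate $\cI_{Z_i}$, for $0\le i\le n$.
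Then $s_i=A_is_0$ for some matrices $A_i$ of regular functions.
The differential of $s_0$ identifies $V$ with $k^{c_0}$, and $A_i(p)$ is surjective with kernel $W_i$.
After shrinking $U$, the maps $A_i$ are surjective everywhere.

On $\tilde U=\pi^{-1}(U)$, the entries of $s_0$ generate $\cO(-E_0)$, and by \eqref{eq:total} those of $s_i$ generate $\cO(-E_0-G_i)$.
So these vectors define line subbundles
\[
\cL\cong\cO(-H)\subseteq\cO^{c_0},\qquad
\cL_i\cong\cO(G_i-H)\subseteq\cO^{c_i},
\]
and $A_i\cL\subseteq\cL_i$.
On the fiber over $p$, they give morphisms
\[
\phi\colon\pi^{-1}(p)\to\PP(V),\qquad
\phi_i\colon\pi^{-1}(p)\to\PP(V/W_i)
\]
that pull back the hyperplane classes to $H$ and $H-G_i$.
The map $\phi$ is the restriction of $\tilde X\to X'$.
Outside $\phi^{-1}(\PP(W_i))$, the map $\phi_i$ is $\phi$ followed by the linear projection.

Finally, put
\[
\cT=\cO^{c_0}/\cL,\qquad
\cK_i=\ker\bigl(A_i\colon\cT\to\cO^{c_i}/\cL_i\bigr).
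\]
Since $A_i$ is surjective, $\cK_i$ is a subbundle of $\cT$ of rank $\dim W_i$, and
\begin{equation}\label{eq:det}
\det\cT\cong\cO(H),\qquad\det\cK_i\cong\cO(G_i).
\end{equation}

\subsection{Lines and conics}\label{ss:curves}

We record the class of a $\pi$-contracted curve $C$ as the vector
\[
(H\cdot C;\,G_1\cdot C,\dotsc,G_n\cdot C)\in\RR^{n+1}.
\]
A divisor $D=dH-\sum a_iG_i$ pairs with any vector $(\ell;m_1,\dotsc,m_n)$ to give $d\ell-\sum a_im_i$.
For $S\subseteq\{1,\dotsc,n\}$, let $\mathbf1_S\in\RR^n$ be its indicator vector.
Put $f_i=(0;-\mathbf1_{\{i\}})$, so that $D\cdot f_i=a_i$.

\begin{lem}\label{lem:curves}
In Setting~\ref{set:general}, let $p\in Z_0$.
\begin{enumerate}
\item Let $\Lambda\subseteq\PP(V)$ be a line, and let $S$ be the set of $i$ such that $\Lambda$ meets $\PP(W_i)$.
Some curve in $\pi^{-1}(p)$ maps birationally onto $\Lambda$ and has class $(1;\mathbf1_S)$.
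\item Let $n=5$, and suppose that a plane in $\PP(V)$ meets each $\PP(W_i)$ in exactly one point.
The strict transform of a smooth conic in this plane through these points has class $(2;1,1,1,1,1)$.
\item In Setting~\ref{set:main}, each $f_i$ is the class of a curve.
\end{enumerate}
\end{lem}

We call the curves in (1), (2) and (3) \emph{lines}, \emph{conics} and \emph{exceptional lines}.

\begin{proof}
(1) Let $\Pi$ be the plane spanned by $\Lambda$ and a point outside $\Lambda\cup\bigcup\PP(W_i)$.
Its strict transform $\tilde\Pi\subseteq\pi^{-1}(p)$ maps isomorphically to $\Pi$ outside a finite subset of $\Pi$.
Let $C\subseteq\tilde\Pi$ be the strict transform of $\Lambda$, so that $H\cdot C=1$.
If $i\notin S$, then the projection from $\PP(W_i)$ embeds $\Lambda$ as a line, and $(H-G_i)\cdot C=1$.
If $\Lambda$ meets $\PP(W_i)$ in one point, then this projection contracts $\Lambda$.
If $\Lambda\subseteq\PP(W_i)$, then it contracts $\Pi$.
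In the last two cases $\phi_i$ is constant on $C$, and $(H-G_i)\cdot C=0$.

(2) On the plane, each projection is the projection from a point of the conic, so it has degree one on the conic.

(3) Take a general point $x\in Z_i'$.
By transversality, the only other $Z_j'$ through $x$ are the larger members of the same flag.
If there are none, a line in the exceptional fiber over $x$ has class $f_i$.
Otherwise apply (1) near $x$, with $X'$ and $Z_i'$ in place of $X$ and $Z_0$, to a line that meets the subspaces defined by all the larger members.
Such a line exists because these subspaces are nested.
The curve $C$ obtained satisfies $-G_i\cdot C=1$, and $-G_j\cdot C=0$ for the larger members $Z_j'$.
The divisor $H$ and the remaining $G_j$ are trivial over a neighborhood of $x$.
\end{proof}

In Setting~\ref{set:main}, these classes span $\RR^{n+1}$.
With Lemma~\ref{lem:model}, this shows that $H,G_1,\dotsc,G_n$ is a basis of $N^1(\tilde X/X)$.
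We therefore regard $\NEb(\tilde X/X)$ as a cone in $\RR^{n+1}$.

\section{A numerical criterion for semiampleness}\label{sec:criterion}

In this section we prove Theorem~\ref{intro:criterion}.
The sections that we need come from invariants of configurations of subspaces.

We recall Mumford's criterion in the weighted form of \cite[Theorem~11.1]{Dol}; see also \cite[Chapter~4, \S4]{MFK}.
Let $K_1,\dotsc,K_s$ be nonzero subspaces of a vector space $T$, and let $b_1,\dotsc,b_s$ be positive rational numbers.
The point of $\prod_j\PP(\bigwedge^{\dim K_j}T)$ defined by the $K_j$ is $\SL(T)$-semistable for the polarization $(b_1,\dotsc,b_s)$ if and only if
\begin{equation}\label{eq:mumford}
\sum_jb_j\dim(K_j\cap M)\le\frac{\dim M}{\dim T}\sum_jb_j\dim K_j
\end{equation}
for every subspace $M\subseteq T$.
This holds in every characteristic.

\begin{lem}\label{lem:git}
Let $K_1,\dotsc,K_n\subseteq T$ be subspaces of dimensions $k_i\ge1$, with Pl\"ucker vectors $\kappa_i\in\bigwedge^{k_i}T$.
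Let $d\ge1$ and $a_i\ge0$ be integers such that
\[
\sum_ia_i\dim(K_i\cap M)\le d\dim M
\]
for all subspaces $M\subseteq T$.
Then there are integers $e\ge1$ and $t\ge0$, vectors $u_1,\dotsc,u_t\in T$, and a $\GL(T)$-equivariant polynomial map
\[
\Phi\colon\prod_{i=1}^n{\textstyle\bigwedge^{k_i}}T\times T^t\longrightarrow(\det T)^{\otimes ed},
\]
homogeneous of degree $ea_i$ in the $i$-th argument, with $\Phi(\kappa_1,\dotsc,\kappa_n,u_1,\dotsc,u_t)\ne0$.
\end{lem}

\begin{proof}
We may discard the $K_i$ with $a_i=0$.
The function
\[
\delta(M)=d\dim M-\sum_ia_i\dim(K_i\cap M)
\]
takes values in $\ZZ_{\ge0}$ and satisfies $\delta(M+M')+\delta(M\cap M')\le\delta(M)+\delta(M')$.
So there is a largest subspace $M_0$ with $\delta(M_0)=0$.

If $\delta(T)=0$, take $t=0$.
Otherwise $M_0\ne T$.
Put $q=\dim T$ and $t=q\,\delta(T)$, and choose $u_1,\dotsc,u_t\in T\setminus M_0$ so that any $q$ of them are linearly independent.
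Give $K_i$ the weight $a_i$ and each line $ku_j$ the weight $1/q$.
In both cases the weighted sum of all the dimensions is $d\dim T$, so the right side of \eqref{eq:mumford} is $d\dim M$.

Let $M$ be a proper subspace.
If $\delta(M)=0$, then $M\subseteq M_0$ contains no $u_j$.
If $\delta(M)\ge1$, then $M$ contains fewer than $q$ of the $u_j$, whose total weight is less than one.
Thus \eqref{eq:mumford} holds.
Hence, for some $e\ge1$, there is an $\SL(T)$-invariant polynomial whose multidegree is $e$ times the weights and which does not vanish at $(\kappa_i,u_j)$.
A scalar $\lambda\in\GL(T)$ multiplies its values by $\lambda^{ed\dim T}$, so it defines an equivariant map to $(\det T)^{\otimes ed}$.
\end{proof}

\begin{defi}\label{def:linear}
In Setting~\ref{set:general}, let $p\in Z_0$, and let $L\subseteq V_p$ be a subspace of dimension $\ell+1\ge2$.
Put
\[
m_i(L)=\min\{\dim(L\cap W_{i,p}),\,\ell\},\qquad
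[L]=(\ell;m_1(L),\dotsc,m_n(L)).
\]
We call $[L]$ a \emph{linear class}.
\end{defi}

There are only finitely many linear classes.
One may think of $[L]$ as the class of a rational normal curve in $\PP(L)$ that meets each center as often as possible, although such a curve need not exist.

\begin{thm}\label{thm:criterion}
In Setting~\ref{set:general}, let $D=dH-\sum a_iG_i$ with $d\in\ZZ$ and $a_i\in\ZZ_{\ge0}$.
If $D\cdot[L]\ge0$ for every linear class $[L]$, then $D$ is $\pi$-semiample.
\end{thm}

\begin{proof}
Taking $L=V_p$ shows that $d\ge1$ unless $D=0$, so assume that $d\ge1$.
Over $X\setminus Z_0$, the sheaf $\cO(D)$ is the inverse image ideal of $\prod\cI_{Z_i}^{a_i}$, so it is relatively generated.
By noetherianity, it is enough to find, for each $p\in Z_0$ and $y\in\pi^{-1}(p)$, a section of a positive multiple of $D$ over $\tilde U$ that does not vanish at $y$.

We use the notation of Section~\ref{ss:taut}.
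Let $v\subseteq V$ be the fiber of $\cL$ at $y$, and let $\hat W_i\subseteq V$ be the inverse image of the fiber of $\cL_i$.
Then $\hat W_i$ contains $v$, and contains $W_i$ as a hyperplane.
The fibers of $\cT$ and $\cK_i$ at $y$ are
\[
T=V/v,\qquad K_i=\hat W_i/v.
\]
A nonzero subspace of $T$ has the form $M=L/v$ with $\dim L\ge2$, and
\[
\dim(K_i\cap M)=\dim(\hat W_i\cap L)-1\le m_i(L).
\]
So the inequalities $D\cdot[L]\ge0$ give the hypothesis of Lemma~\ref{lem:git}.

Take $e$, $u_j$ and $\Phi$ from that lemma.
Lift each $u_j$ to a constant section of $\cO^{c_0}$, and let $\tilde u_j$ be its image in $\cT$.
Since $\Phi$ is equivariant, it can be applied fiberwise to $\cT$, independently of the choice of local trivializations.
Evaluating it on the inclusions $\det\cK_i\subseteq\bigwedge^{k_i}\cT$ and the sections $\tilde u_j$ gives a homomorphism
\[
\bigotimes_i(\det\cK_i)^{\otimes ea_i}\longrightarrow(\det\cT)^{\otimes ed}
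\]
on $\tilde U$ that is nonzero at $y$.
By \eqref{eq:det}, it is a section of $\cO(eD)$.
\end{proof}

\begin{cor}\label{cor:outer}
In Setting~\ref{set:main}, the cone $\NEb(\tilde X/X)$ is contained in the cone generated by $f_1,\dotsc,f_n$ and the linear classes.
\end{cor}

\begin{proof}
The latter cone is rational polyhedral, so its dual is generated by integral divisors.
These are $\pi$-nef by Theorem~\ref{thm:criterion}.
\end{proof}

\section{Generators of the cone and contractions}\label{sec:cone}

We now show that the bound of Corollary~\ref{cor:outer} is an equality for four flags and for five centers.
In Setting~\ref{set:general}, let $\Gamma\subseteq\RR^{n+1}$ be the cone generated by $f_1,\dotsc,f_n$ and by the classes of the lines and conics of Lemma~\ref{lem:curves}, over all points of $Z_0$.
It is rational polyhedral.
Since it contains the $f_i$, it is stable under decreasing any of the last $n$ coordinates.

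\subsection{Decomposition of linear classes}

Fix $p\in Z_0$.
Throughout this subsection, $L\subseteq V$ is a subspace of dimension $\ell+1\ge2$.

\begin{lem}\label{lem:secant}
Let $F_1,\dotsc,F_s\subseteq L$ be subspaces of dimensions $z_j$, where $1\le z_j\le\ell$.
If $\sum_j(\ell-z_j)\le2\ell-2$, then some line in $\PP(L)$ meets every $\PP(F_j)$.
\end{lem}

\begin{proof}
In the Grassmannian of lines in $\PP^\ell$, those meeting $\PP(F_j)$ form a Schubert variety with special class $\sigma_{\ell-z_j}$.
Number the boxes of a rectangle with two rows and $\ell-1$ columns row by row, from left to right.
Every initial segment is a Young diagram, and any $\ell-1$ consecutive boxes lie in different columns.
By Pieri's rule, $\prod_j\sigma_{\ell-z_j}$ therefore contains the class of the initial segment of length $\sum_j(\ell-z_j)$ with positive coefficient.
As the product is nonzero, the Schubert varieties have a common point.
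\end{proof}

\begin{prop}\label{prop:four}
Suppose that the nonzero subspaces among $L\cap W_1,\dotsc,L\cap W_n$ can be divided into at most four chains.
Then $[L]$ is a sum of classes of lines and of vectors $f_i$.
\end{prop}

\begin{proof}
Choose complete flags $F^j_1\subseteq\dotsb\subseteq F^j_{\ell+1}=L$, for $1\le j\le4$, that refine the chains.
For each $1\le u\le\ell$, Lemma~\ref{lem:secant} gives a line $\Lambda_u$ meeting
\[
\PP(F^1_u),\quad\PP(F^2_u),\quad\PP(F^3_{\ell+1-u}),\quad\PP(F^4_{\ell+1-u}),
\]
because $2(\ell-u)+2(u-1)=2\ell-2$.
If $m=m_i(L)>0$, then $W_i\supseteq F^j_m$ for some $j$.
So $\PP(W_i)$ meets $\Lambda_u$ for at least $m$ values of $u$.
The classes of $\Lambda_1,\dotsc,\Lambda_\ell$ thus add up to $(\ell;m_1',\dotsc,m_n')$ with $m_i'\ge m_i(L)$.
Adding $\sum_i(m_i'-m_i(L))f_i$ gives $[L]$.
\end{proof}

\begin{prop}\label{prop:five}
If $n=5$, then $[L]\in\Gamma$.
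\end{prop}

\begin{proof}
We use induction on $\ell$.
For $\ell=1$, the vector $[L]$ is the class of the line $\PP(L)$.
Let $\ell\ge2$, put $z_i=m_i(L)$, and renumber so that $z_1\ge\dotsb\ge z_5$.
If $z_5=0$, then Proposition~\ref{prop:four} applies.
If $z_5=\ell$, then $[L]$ is $\ell$ times the class of any line in $\PP(L)$.
So assume that $1\le z_5\le\ell-1$, and choose subspaces $F_i\subseteq L\cap W_i$ of dimension $z_i$.

Suppose first that $z_4+z_5\ge\ell+1$ or that $z_1+z_2+z_3\ge\ell+2$.
If $z_4+z_5\ge\ell+1$, put $s=4$, and note that $z_1+\dotsb+z_4\ge2\ell+2$.
Otherwise put $s=3$.
In both cases,
\[
\sum_{i\le s}(\ell-z_i)\le2\ell-2,\qquad
\sum_{i>s}z_i\le\ell,\qquad
z_i\le\ell-1\quad(i>s).
\]
By Lemma~\ref{lem:secant}, a line $\Lambda$ meets $\PP(F_i)$ for all $i\le s$.
There is also a hyperplane $L'\subseteq L$ containing $F_i$ for all $i>s$.
It satisfies $m_i(L')\ge z_i-1$ for $i\le s$ and $m_i(L')\ge z_i$ for $i>s$.
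So the sum of $[L']$ and the class of $\Lambda$ is $(\ell;z_1',\dotsc,z_5')$ with $z_i'\ge z_i$.
By induction, $[L]\in\Gamma$.

It remains to treat the case $z_1+z_2+z_3\le\ell+1$.
If $\sum z_i\le2\ell$, write down a list in which each index $i$ occurs $z_i$ times consecutively.
For $1\le u\le\ell$, let $S_u$ consist of the entries in positions $u$ and $u+\ell$, when these exist.
Since $z_i\le\ell$, each $i$ belongs to exactly $z_i$ of the sets $S_u$.
Any two subspaces are met by a common line, so $[L]=\sum_u(1;\mathbf1_{S_u})\in\Gamma$.

If instead $\sum z_i\ge2\ell+1$, then
\[
\ell\le z_4+z_5\le\tfrac23(z_1+z_2+z_3)\le\tfrac23(\ell+1).
\]
This forces $\ell=2$ and $z_1=\dotsb=z_5=1$.
Thus $\PP(L)$ is a plane meeting each $\PP(W_i)$ in one point.
These points lie on a smooth conic or on a union of two lines, and in either case $[L]\in\Gamma$.
\end{proof}

\subsection{The cone and contraction theorems}

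The first consequence does not require transversality.

\begin{thm}\label{thm:nef}
In Setting~\ref{set:general}, assume that $n\le5$ or that $Z_1,\dotsc,Z_n$ can be divided into at most four flags.
Let $D=dH-\sum a_iG_i$ with $d\in\ZZ$ and $a_i\in\ZZ_{\ge0}$.
The following are equivalent.
\begin{enumerate}
\item $D$ is $\pi$-semiample.
\item $D$ is $\pi$-nef.
\item $D$ is nonnegative on all lines and conics.
\end{enumerate}
\end{thm}

\begin{proof}
Only (3)$\Rightarrow$(1) needs proof.
Under (3), the divisor $D$ is nonnegative on $\Gamma$.
By Propositions~\ref{prop:four} and \ref{prop:five}, this cone contains every linear class.
Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{thm}\label{thm:cone}
In Setting~\ref{set:main}, assume that $r\le4$ or $n\le5$.
Then $\NEb(\tilde X/X)=\Gamma$.
If $r\le4$, this cone is generated by lines and exceptional lines.
If $n\le5$, it has at most $16$ extremal rays.
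\end{thm}

\begin{proof}
The generators of $\Gamma$ are classes of curves by Lemma~\ref{lem:curves}.
The opposite inclusion and the assertion for $r\le4$ follow from Corollary~\ref{cor:outer} and Propositions~\ref{prop:four} and \ref{prop:five}.

Among the classes $(1;\mathbf1_S)$ of lines, only those with $S$ maximal are needed as generators.
For $n\le5$, there are at most $\binom52=10$ of these by Sperner's theorem.
In addition there are at most five vectors $f_i$ and one class of conics.
\end{proof}

\begin{thm}\label{thm:contract}
In Setting~\ref{set:main}, assume that $r\le4$ or $n\le5$.
Then every $\pi$-nef Cartier divisor on $\tilde X$ is $\pi$-semiample, and every face of $\NEb(\tilde X/X)$ has a contraction over $X$.
\end{thm}

\begin{proof}
Let $D$ be $\pi$-nef.
By Lemma~\ref{lem:model}, we may assume that $D=dH-\sum a_iG_i$.
Then $a_i=D\cdot f_i\ge0$ by Lemma~\ref{lem:curves}(3), so $D$ is $\pi$-semiample by Theorem~\ref{thm:nef}.

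Since the cone is rational polyhedral, each face is the zero set on $\NEb(\tilde X/X)$ of some $\pi$-nef Cartier divisor.
A multiple of this divisor defines a morphism over $X$, whose Stein factorization is the required contraction.
\end{proof}

\begin{cor}\label{cor:proj}
The statement of Corollary~\ref{intro:proj} holds for the successive blowup of $\PP^N$ along any five transverse linear subspaces of codimension at least two, and in particular for pairwise disjoint ones.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:cone} and \ref{thm:contract} to Example~\ref{exa:linear}, where $G_i=E_i$.
The listed inequalities imply that the divisor is nonnegative on $\Gamma$, hence semiample.
Conversely, a nef divisor satisfies the first two by Lemma~\ref{lem:curves}.
It satisfies the third because a plane $\PP(L)$ meeting all five subspaces has $[L]\in\Gamma$ and $m_i(L)\ge1$ for all $i$.
\end{proof}

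\begin{rem}\label{rem:cox}
Finite generation of the Cox ring, which holds in the normal crossings case \cite[Theorem~1.5]{Mas}, does not extend to five subspaces.
Let $p_1,\dotsc,p_5$ be very general points of $(\PP^1_\CC)^5$.
Put $V=(\CC^2)^5$, and let $W_i\subseteq V$ be the direct sum of the five lines given by the coordinates of $p_i$.
The subspaces $\PP(W_i)\subseteq\PP^9$ are pairwise disjoint.
Their ideals are multihomogeneous, and the order of a multihomogeneous polynomial along $W_i$ is its multiplicity at $p_i$.
So the blowup of $\PP^9$ along these subspaces has the same Cox ring as the blowup of $(\PP^1)^5$ at the $p_i$.
This ring is not finitely generated by a theorem of Mukai \cite{Mukai}; see also \cite[Theorem~1.3]{CT}.
In particular, Theorems~\ref{thm:cone} and \ref{thm:contract} are not consequences of Mori dream theory.
\end{rem}

\section{Six and seven centers}\label{sec:sharp}

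This section proves Theorem~\ref{intro:sharp}.
Throughout, $Y$ is the blowup of $\PP(V)$ along pairwise disjoint linear subspaces $\PP(W_1),\dotsc,\PP(W_n)$, and
\[
Q=2H-E_1-\dotsb-E_n .
\]
By Example~\ref{exa:linear}, each example is also an example in Setting~\ref{set:main}.
We will use that the divisors $H$ and $H-E_i$ are nef.

\subsection{Extremal curves of unbounded degree}

Fix $m\ge1$.
Let $V$ be the dual of the space of polynomials in $t$ of degree at most $3m-1$.
The evaluations at the points of $k$ parametrize a rational normal curve in $\PP(V)$, and any $3m$ of them are linearly independent.
Choose $\zeta,p_1,\dotsc,p_6\in k^\times$ such that the elements $\zeta^up_i$ with $|u|\le3m$ and $1\le i\le6$ are distinct.
Let $W_i$ be spanned by the evaluations at
\[
p_i,\ \zeta p_i,\ \dotsc,\ \zeta^{m-1}p_i .
\]
Then $V$ is the direct sum of any three of the $W_i$.

The next lemma is a difference analogue of the Pl\"ucker bound used in \cite{EH}.
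Replacing the Wronskian by a difference determinant makes it valid in all characteristics.

\begin{lem}\label{lem:plucker}
Let $L\subsetneq V$ have dimension $w$, and let $0\le z_i\le\dim(L\cap W_i)$.
Then
\[
\sum_{i=1}^6z_i(2m-w+z_i)\le w(3m-w).
\]
\end{lem}

\begin{proof}
We have $2m-w+\dim(L\cap W_i)\ge0$, so the left side is largest when $z_i=\dim(L\cap W_i)$.
Assume this.
Let $g_1,\dotsc,g_\rho$ be a basis of the polynomials annihilated by $L$, where $\rho=3m-w$, chosen with distinct degrees.
Put
\[
\Delta(t)=\det\bigl(g_a(\zeta^bt)\bigr)_{1\le a\le\rho,\ 0\le b<\rho}.
\]
Its leading coefficient is a nonzero multiple of a Vandermonde determinant in the distinct elements $\zeta^{\deg g_a}$, so $\Delta\ne0$.
When the $g_a$ are expanded in monomials, only choices of distinct exponents contribute.
So all exponents of $\Delta$ lie between $\binom\rho2$ and $\binom\rho2+\rho w$, and $\Delta$ has at most $\rho w$ roots in $k^\times$, counted with multiplicity.

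Fix $i$, and let $\sigma=m-z_i$ be the dimension of the image of $W_i$ in $V/L$.
For $-\rho<u<m$, let $o(u)$ be the number of $b$ with $0\le b<\rho$ and $0\le u+b<m$.
At $t=\zeta^up_i$, the corresponding $o(u)$ columns span a space of dimension at most $\sigma$.
Hence $\Delta$ vanishes there to order at least $o(u)-\sigma$.
For $1\le h\le\min\{m,\rho\}$, exactly $m+\rho+1-2h$ values of $u$ have $o(u)\ge h$.
The total order of vanishing at these points is therefore at least
\[
\sum_{h=\sigma+1}^{\min\{m,\rho\}}(m+\rho+1-2h)=(m-\sigma)(\rho-\sigma)=z_i(2m-w+z_i).
\]
The points are distinct for different $i$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:degree}
For these six subspaces, the strict transform $C$ of the rational normal curve spans an extremal ray of $\NEb(Y)$.
The degree of every curve on this ray is a positive multiple of $3m-1$.
\end{thm}

\begin{proof}
The class of $C$ is $(3m-1;m,\dotsc,m)=[V]$, and $Q\cdot[V]=-2$.
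We claim that $Q\cdot[L]\ge0$ for every subspace $L\subsetneq V$ of dimension $w\ge2$.

Suppose not.
Put $z_i=m_i(L)$, and renumber so that $z_1\ge\dotsb\ge z_6$.
Then $\sum z_i\ge2w-1$, while $z_1+z_2+z_3\le w$ because any three $W_i$ are independent.
It follows that $z_1+z_2+z_3=w$ and
\[
(z_1-z_6)+(z_2-z_5)+(z_3-z_4)\le1 .
\]
So $z_2=\dotsb=z_5$, with common value $z$, say, and $z_1-z_6\le1$.
Since $2\le w<3m$, both $z$ and $j=m-z$ are positive.

If $z_1=z$, then $w=3z$.
Lemma~\ref{lem:plucker}, with $z_6$ replaced by $0$, gives $10zj\le9zj$, which is absurd.
If $z_1=z+1$, then $z_6=z$ and $w=3z+1$, and the lemma gives
\[
2j(z+1)+5z(2j-1)\le(3z+1)(3j-1).
\]
This says that $(j-1)(3z-1)+z\le0$, which is also absurd.
The claim is proved.

The cone of Corollary~\ref{cor:outer} contains no line, since $7H-\sum E_i$ is positive on all its generators.
By the claim, $[V]$ is the only generator on which $Q$ is negative, so it spans an extremal ray of that cone.
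Hence it spans an extremal ray of the subcone $\NEb(Y)$.
The last assertion holds because $3m-1$ and $m$ are coprime.
\end{proof}

\subsection{A face without a contraction}

Assume that $k$ is not algebraic over a finite field.
We place two points on each side of a cycle of nine lines spanning $\PP^8$, and group these points into six planes.

Choose elements $\alpha_a\in k\setminus\{0,-1\}$ for $a\in\ZZ$, periodic with period $9$, and put
\[
\mu_a=\frac{\alpha_a+1}{\alpha_a},\qquad\gamma_a=\alpha_{a-1}+1 .
\]
By a \emph{class} we mean a residue class modulo $3$, so that each class consists of three indices modulo $9$.
For a general choice of the $\alpha_a$, the following holds in each class: the three $\alpha_a$ are distinct, the three $\gamma_a$ are distinct, and the three points $(\alpha_a,\gamma_a)$ are not collinear.
Thus the three slopes
\[
\sigma_{ab}=\frac{\gamma_a-\gamma_b}{\alpha_a-\alpha_b}
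\]
in a class are nonzero and distinct.
Next choose $\tau\in k^\times$ such that
\begin{enumerate}
\item[(i)] $\tau\ne-\prod_{a\in J}\mu_a$ for every union of classes $J\subseteq\ZZ/9$, including $J=\emptyset$, and
\item[(ii)] $\tau^{-2}\mu_0\mu_1\dotsm\mu_8$ is not a root of unity.
\end{enumerate}

Let $V$ be the nine-dimensional space of sequences $(x_a)_{a\in\ZZ}$ with $x_{a+9}=\tau x_a$.
For each class $c$, put
\begin{align*}
W_c&=\{x\mid x_{a+1}=x_a\text{ and }x_{a+2}=0\text{ for all }a\in c\},\\
W_c'&=\{x\mid x_{a+1}=\mu_ax_a\text{ and }x_{a+2}=0\text{ for all }a\in c\}.
\end{align*}
The sum $J_c=W_c\oplus W_c'$ is direct, and it is defined by the vanishing of the coordinates in the class $c+2$.
It meets each of the other four subspaces in zero.
So we obtain six pairwise disjoint planes in $\PP^8$.

For $a$ and $b$ in the same class and distinct modulo $9$, consider the quadric
\[
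q_{ab}=x_ax_b-\frac{\alpha_ax_{a+1}x_b-\alpha_bx_ax_{b+1}}{\alpha_a-\alpha_b}
-\frac{\gamma_ax_{a-1}x_b-\gamma_bx_ax_{b-1}}{\gamma_a-\gamma_b}.
\]
It vanishes on all six subspaces, because $\alpha_a\mu_a=\alpha_a+1$ and $\gamma_a/\mu_{a-1}=\gamma_a-1$.

\begin{lem}\label{lem:baselocus}
Every common zero of the $q_{ab}$ lies in one of the three subspaces $J_c$.
\end{lem}

\begin{proof}
Let $x$ be a common zero outside $\bigcup J_c$, so that every class contains a nonzero coordinate of $x$.

\emph{Step 1.}
Suppose that all coordinates in a class $c$ are nonzero.
For $a\in c$, put $U_a=\alpha_ax_{a+1}/x_a$ and $U_a'=\gamma_ax_{a-1}/x_a$.
The equations $q_{ab}=0$ become
\[
\frac{U_a-U_b}{\alpha_a-\alpha_b}+\frac{U_a'-U_b'}{\gamma_a-\gamma_b}=1 .
\]
Since the three points $(\alpha_a,\gamma_a)$ are not collinear, we can write
\[
U_a=t\alpha_a+s\gamma_a+\beta,\qquad U_a'=s'\alpha_a+t'\gamma_a+\beta'
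\]
with coefficients independent of $a\in c$.
The polynomial $s\sigma^2+(t+t'-1)\sigma+s'$ then vanishes at the three slopes $\sigma_{ab}$, so it is zero.
Hence there are constants $t_c,\beta_c,\beta_c'$ such that, for $a\in c$,
\begin{equation}\label{eq:ratios}
\frac{x_{a+1}}{x_a}=t_c+\beta_c(\mu_a-1),\qquad
\frac{x_{a-1}}{x_a}=1-t_c+\beta_c'(1-\mu_{a-1}^{-1}).
\end{equation}

\emph{Step 2.}
We show that no coordinate vanishes.
If $x_b=0$ and $x_a\ne0$ with $a$ in the class of $b$, then $q_{ab}=0$ gives
\[
\sigma_{ab}\,\alpha_bx_{b+1}+\gamma_bx_{b-1}=0 .
\]
So the two neighbors of a zero coordinate are both zero or both nonzero.
As $x\ne0$, no two consecutive coordinates vanish.
If a class contained exactly one zero $x_b$ modulo $9$, we would have this relation for two different slopes, and both neighbors of $x_b$ would vanish.
So each class contains either no zero or exactly two.

Suppose that $x_b=x_{b+3}=0$.
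Then $x_{b+1}$ and $x_{b+4}$ are nonzero, so the class of $b+1$ contains no zero.
In this class, the second ratio in \eqref{eq:ratios} vanishes for two different values of $\mu_{a-1}$, hence for all three.
Thus $x_{b+6}=0$ as well, a contradiction.

\emph{Step 3.}
Now \eqref{eq:ratios} holds for every class.
The equation
\[
\bigl(t_c+\beta_c(\mu-1)\bigr)\bigl(1-t_{c+1}+\beta_{c+1}'(1-\mu^{-1})\bigr)=1
\]
holds for the three values $\mu=\mu_a$ with $a\in c$.
After multiplication by $\mu$ it has degree at most two, so it is an identity in $k[\mu^{\pm1}]$.
The first factor is then a unit, and so equals $t_c$ or $t_c\mu$.
Setting $\mu=1$ gives $t_c(1-t_{c+1})=1$ for all $c$, whence
\[
t_0t_1t_2=t_0(t_1-1)=-1 .
\]
Multiplying the nine ratios $x_{a+1}/x_a$, we obtain $\tau=-\prod_{a\in J}\mu_a$ for a union of classes $J$.
This contradicts (i).
\end{proof}

\begin{thm}\label{thm:nocontraction}
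For these six planes, $Q$ is nef and not semiample, and the face $Q^\perp\cap\NEb(Y)$ has no contraction.
\end{thm}

\begin{proof}
Let $C\subseteq Y$ be a curve.
If its image lies in $\PP(J_c)$, then the only exceptional divisors it can meet are the two divisors $E$ and $E'$ over $\PP(W_c)$ and $\PP(W_c')$.
In this case $Q\cdot C=(H-E)\cdot C+(H-E')\cdot C\ge0$.
Otherwise, by Lemma~\ref{lem:baselocus}, some $q_{ab}$ gives a section of $Q$ that does not vanish identically on $C$.
So $Q$ is nef.

Let $\epsilon_a\in V$ be the sequence with $x_a=1$ that vanishes at all indices not congruent to $a$ modulo $9$.
Then $\epsilon_{a+9}=\tau^{-1}\epsilon_a$.
A section of $eQ$ is a form $P$ of degree $2e$ with multiplicity at least $e$ along each plane.
The vectors $\epsilon_a+\epsilon_{a+1}$ and $\epsilon_a+\mu_a\epsilon_{a+1}$ lie on the planes, so $P(u\epsilon_a+v\epsilon_{a+1})$ is a scalar multiple of $(v-u)^e(v-\mu_au)^e$.
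Hence $P(\epsilon_a)=\mu_a^eP(\epsilon_{a+1})$, and going around the cycle gives
\[
P(\epsilon_0)=(\tau^{-2}\mu_0\dotsm\mu_8)^eP(\epsilon_0).
\]
By (ii), $P(\epsilon_0)=0$.
Since $\epsilon_0$ lies on none of the planes, it is a base point of $eQ$ for every $e\ge1$.

A line meeting two of the planes meets no third one, because $Q$ is nef.
So the face contains curves of class $(1;\mathbf1_S)$ for all $S$ with $|S|=2$, and these classes span the hyperplane $Q^\perp$.
If the face had a contraction, the pullback of an ample divisor would be a positive multiple of $Q$.
Then $Q$ would be semiample, which it is not.
\end{proof}

\subsection{A cone that is not polyhedral}

In this subsection $k=\CC$.
We use two facts about K3 surfaces.
First, every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a projective K3 surface \cite[Corollary~2.9]{Mor}.
Second, let $A$ be a primitive ample class with $A^2\ge4$.
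By \cite{SD}, if no isotropic class $E$ has $0<A\cdot E\le2$, then $A$ is very ample.
If moreover $A^2=8$ and no isotropic class has $A\cdot E=3$, then the image is a complete intersection of three quadrics in $\PP^5$.

\begin{lem}\label{lem:k3}
There is a smooth complete intersection $S\subseteq\PP^5$ of three quadrics, with hyperplane class $h$, that contains six disjoint lines $l_1,\dotsc,l_6$ and on which
\[
g=7h-4l_1-3(l_2+\dotsb+l_6)
\]
is very ample with $g^2=4$.
The classes $h,l_1,\dotsc,l_6$ are linearly independent.
\end{lem}

\begin{proof}
Consider the even lattice with basis $h,l_1,\dotsc,l_6$ and
\[
h^2=8,\qquad h\cdot l_i=1,\qquad l_i^2=-2,\qquad l_i\cdot l_j=0\quad(i\ne j).
\]
To a class $x=th-\sum a_il_i$ attach the coordinates $(t;m_1,\dotsc,m_6)$, where $m_i=x\cdot l_i=t+2a_i$.
In these coordinates,
\[
x\cdot x'=11tt'-\tfrac12\sum m_im_i' .
\]
So the signature is $(1,6)$, and the lattice is $\Pic S$ for some K3 surface $S$.

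A class of square $-2$ satisfies $\sum m_i^2=22t^2+4$.
Since $m_i\equiv t\pmod2$, reduction modulo $8$ shows that $t$ is even.
Up to sign, such a class is therefore either one of the $l_i$, or has $t\ge2$ and $\sum m_i^2\le23t^2$.
By the Cauchy--Schwarz inequality, a class $(t';m')$ is positive on all of these if
\[
t'>0,\qquad m_i'>0\quad(1\le i\le6),\qquad 23\sum(m_i')^2<484(t')^2 .
\]
These conditions hold for
\[
h=(1;1,\dotsc,1),\quad h-l_1=(1;3,1,\dotsc,1),\quad
A=12h-5\sum l_i=(12;22,\dotsc,22).
\]
So these three classes lie in one open Weyl chamber of the positive cone.
Changing the identification with $\Pic S$ by a sign and reflections, we may assume that this chamber is the ample cone.

The class $q=2h-\sum l_i$ has $q^2=-4$, $q\cdot h=10$ and $q\cdot l_i=4$.
So $x\mapsto x+\frac12(x\cdot q)q$ is an isometry of the lattice.
It fixes $A$, and hence preserves the ample cone.
It sends $h-l_1$ to $g$, so $g$ is ample and $g^2=4$.

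An isotropic class $E$ with $t\ge1$ has $\sum m_i^2=22t^2$.
By Cauchy--Schwarz again,
\[
h\cdot E\ge\bigl(11-\tfrac12\sqrt{132}\bigr)t>3,\qquad
(h-l_1)\cdot E\ge\bigl(11-\tfrac12\sqrt{308}\bigr)t>2 .
\]
The isometry transfers the second bound to $g$.
Thus $g$ is very ample, and $h$ embeds $S$ as a complete intersection of three quadrics.
By Riemann--Roch the $l_i$ are effective.
They have degree one and pairwise intersection zero, so they are disjoint lines.
\end{proof}

Let $p\in S$ be a very general point, and let $\tilde S=\Bl_pS$, with exceptional curve $e$.

\begin{lem}\label{lem:isotropic}
The class $g-2e$ is represented by an irreducible curve $C\subseteq\tilde S$ with $C^2=0$.
Every other irreducible curve on $\tilde S$ meets $C$.
\end{lem}

\begin{proof}
Embed $S$ as a quartic surface by $g$, and let $C_p$ be its section by the tangent plane at $p$.
The surface has only countably many rational curves, so none passes through $p$.
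Hence a component of $C_p$ through $p$ is either a smooth cubic or a quartic of multiplicity at most two at $p$.
Since $C_p$ is singular at $p$, it is an irreducible quartic with a double point there.
Its strict transform $C$ has class $g-2e$.

Suppose that an irreducible curve on $\tilde S$ is disjoint from $C$.
Its image $B\subseteq S$ is a curve that meets $C_p$ only at $p$.
Thus $B\cdot g=N[p]$ in $\CH_0(S)$ for some $N>0$.
There are countably many possibilities for the class of $B$ in $\Pic S$, and this class determines $N$ and the zero-cycle class $B\cdot g$.
By \cite{Mum}, the points $p$ for which $N[p]$ has a given class form a countable union of closed subsets of $S$.
None of these subsets is $S$.
Otherwise the divisible group of zero-cycle classes of degree zero would be killed by $N$, and hence trivial, contradicting the main theorem of \cite{Mum} because $p_g(S)>0$.
So no such $B$ exists for very general $p$.
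\end{proof}

\begin{thm}\label{thm:seven}
Let $Y$ be the blowup of $\PP^5$ along $l_1,\dotsc,l_6$ and $p$.
Then $\NEb(Y)$ is not polyhedral.
\end{thm}

\begin{proof}
The strict transform of $S$ is $\tilde S$, and $H,E_1,\dotsc,E_7$ restrict to the independent classes $h,l_1,\dotsc,l_6,e$.
The three quadrics defining $S$ give sections of $Q$.
Their common zero locus is $\tilde S$, because $S$ is smooth and contains the centers.

Let $D=dH-\sum a_iE_i$ be a real class satisfying
\begin{equation}\label{eq:linearcone}
a_i\ge0,\qquad a_i+a_j\le d\quad(i\ne j).
\end{equation}
We claim that $D$ is nef if and only if $D|_{\tilde S}$ is nef.
Take a curve not contained in $\tilde S$, with class $(\delta;m_1,\dotsc,m_7)$.
Then $\delta\ge0$, $m_i\le\delta$ and $\sum m_i\le2\delta$.
Moreover, either all $m_i$ are nonnegative, or the curve lies in some $E_i$ and $m_j=0$ for $j\ne i$.
In both cases \eqref{eq:linearcone} gives $\sum a_im_i\le d\delta$, which proves the claim.

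Let $\Pi\subseteq N^1(Y)$ be the three-dimensional subspace defined by $a_1+a_j=d$ for $2\le j\le6$.
It contains
\[
F=7H-4E_1-3(E_2+\dotsb+E_6)-2E_7
\]
and $F+2E_7$.
These restrict to $C$ and $g$, so both are nef by the claim.
All inequalities in \eqref{eq:linearcone} other than those defining $\Pi$ are strict at $F$.
So a class in $\Pi$ near $F$ is nef exactly when its restriction to $\tilde S$ is nef.
The class $F$ lies on the boundary of $\Nef(Y)\cap\Pi$ in $\Pi$, since the restriction of $F-\varepsilon E_7$ has negative square for $\varepsilon>0$.

Suppose that $\Nef(Y)$ is polyhedral.
The cone $\Nef(Y)\cap\Pi$ has dimension two or three, so its boundary in $\Pi$ contains a segment $[F,D]$ with $D$ not proportional to $F$.
We may take $D$ arbitrarily close to $F$.
By the Hodge index theorem on $\tilde S$, we have $D\cdot C>0$.
So the midpoint of the segment restricts to a nef class of positive square.
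This restriction is not ample, since the midpoint is a boundary point in $\Pi$.

By the Nakai--Moishezon criterion for real divisors \cite[Theorem~2.3.18]{Laz}, the midpoint is orthogonal to an irreducible curve $C'\subseteq\tilde S$.
As $F$ and $D$ are nef, $F\cdot C'=D\cdot C'=0$.
Lemma~\ref{lem:isotropic} now gives $C'=C$, contradicting $D\cdot C>0$.
Hence $\Nef(Y)$ is not polyhedral, and neither is its dual $\NEb(Y)$.
\end{proof}

\end{document}
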